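# Discretization of hedging strategies with jumps and directional views: all limit laws and the optimal rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the limit laws that a trader can give to the error of a discretely rebalanced hedge by choosing the rebalancing times. Any number of assets is allowed, prices may have a drift and jumps, and the times are arbitrary stopping times subject to a uniform integrability condition. Each limit is governed by the local distribution of the gap between the model portfolio and the portfolio actually held. One linear inequality tells which distributions occur and how many trades they cost. This reduces the choice of the rebalancing times, for a general criterion, to a continuous control problem. For expectation-error criteria we obtain explicit solutions, given by shifted ellipsoids when the small jumps are symmetric.

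## 1 Introduction

A pricing model tells the seller of a derivative to hold $X_t\in\mathbb R^d$ units of $d$ assets with prices $Y_t$. Since $X$ moves all the time, the trader updates the portfolio only at stopping times $0=\tau_0\le\tau_1\le\cdots\le T$, and is left at maturity with the error
$$\sum_{j\ge0}X_{\tau_j}\cdot(Y_{\tau_{j+1}}-Y_{\tau_j})-\int_0^TX_{t-}\cdot dY_t .$$
The law of this error is partly under the trader's control. When trading is frequent, two questions arise:

- Which limit laws can be produced, and with how many trades?
- Which of them is the best for a given criterion?

Limit laws have so far been computed for one family of rules at a time. Regular grids are treated in [21], and in [16, 24] when there are jumps. For continuous processes, Fukasawa [10] considers stopping times whose increments have regular conditional moments, and Gobet and Stazhynski [14] consider exit times of domains. Cai, Fukasawa, Rosenbaum and Tankov [3] observed that the bias in the limit of [10] lets a trader profit from a view on the drift by timing alone. For one asset with continuous paths, they postulate the form of the limit, realize it with two barriers, and optimize over it. In particular, timing captures at most the fraction $\sqrt6/3$ of the market's Sharpe ratio.

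On the second question, sharp bounds for the quadratic variation of the error are known when $X$ is continuous [11, 12, 13]. They are attained by exit times of centered ellipsoids. Lower bounds for general additive costs are given in [4]. When $X$ is a pure jump process, Rosenbaum and Tankov [22] optimize within the class of barrier rules, for one asset with a martingale price. They conjecture that drifts can be ignored in this optimization.

Our main result, Theorem 3.1, answers the first question by a necessary and sufficient condition. We assume that at small scales $X$ resembles a strictly $\alpha$-stable process, $0<\alpha\le2$, whose generator $L$ may be random and time dependent. This covers diffusions, jump-diffusions and the usual pure jump models. Call *lag* the rescaled difference between $X$ and the position held. The lag can have local distribution $\mu$, at the price of $\nu$ rescaled trades per unit of time, if and only if
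$$L^*\mu+\nu\,\delta_0\ge0.\tag{1.1}$$
The limit error is then a stochastic integral against $Y$ whose integrand is drawn afresh from $\mu_t$ at every instant. The trader may let $\mu_t$ depend on the past of the error itself.

We then turn to the second question.

- For a general criterion, the problem reduces to the control of $\mu_t$ (Corollary 3.1).
- For symmetric $L$ in any dimension, and for every $L$ in dimension one, we find the sharp inequality between the bias, the second moment and the number of trades. The extremal rules are exit times of shifted ellipsoids, respectively intervals (Theorems 4.1 and 4.2). In particular, when trades are counted, the restriction to barrier rules in [22] loses nothing.
- In the symmetric case, timing captures fractions $\kappa_1,\dots,\kappa_d$ of the squared Sharpe ratios along $d$ principal directions, and
$$\sum_{i=1}^d\frac{\kappa_i}{1-\kappa_i}=\alpha .\tag{1.2}$$
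The constant of [3] is the case $d=1$, $\alpha=2$.
- The drift of the price changes the leading term of the optimal mean square error (Theorem 5.2). So the conjecture of [22] fails once general stopping times are allowed.

Several ideas are borrowed. The necessity of (1.1) follows the occupation measure method of [19, 4], and the condition resembles Rost's description of stopping distributions [23]. Our limits are relaxed controls in the sense of [6, 20], and we approximate them by piecewise constant controls as in [7]. The sufficiency of (1.1) combines optimal stopping with Blackwell's approachability strategy [2]. Earlier work on ellipsoids is discussed in Section 4.

The results have some limits. Trading is measured by the number of trades. We have no closed form for asymmetric $L$ when $d\ge2$. The exact mean square problem is solved explicitly only when a certain Sharpe ratio is deterministic.

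Section 2 contains the assumptions, and Section 3 describes the limit laws. Section 4 identifies the efficient lag distributions. They are used in Section 5 for expectation-error criteria and in Section 6 for the CGMY model. The longer proofs are in the appendix.

## 2 Assumptions and admissible rules

### 2.1 The dynamics and the admissibility condition

Let $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfy the usual conditions, with $\mathcal F=\mathcal F_T$ countably generated up to null sets. We write $|x|_A^2=x^\top Ax$ and $\mu(g)=\int g\,d\mu$. "Almost everywhere" refers to $dt\otimes d\mathbb P$.

The benchmark $X$ is a semimartingale with absolutely continuous characteristics [17]. We denote by $\Psi_t$ the Lévy–Khintchine exponent built on their densities. Thus $e^{iu\cdot X}+\int_0^\cdot e^{iu\cdot X_t}\Psi_t(u)\,dt$ is a local martingale.

**Assumption 2.1.**

- $Y=Y_0+\int_0^\cdot b_t\,dt+M$, where $M$ is a square integrable martingale, $\langle M\rangle=\int_0^\cdot A_t\,dt$, and $A_t$ is positive definite. With $\theta=A^{-1}b$, the Sharpe ratio $\rho=|\theta|_A$ satisfies $\mathbb E\int_0^T\rho_t^2dt<\infty$.
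- There are $\alpha\in(0,2]$ and a process $K\ge1$ with $\mathbb E\int_0^TK_t\,dt<\infty$ such that, almost everywhere and for all $u\in\mathbb R^d$,
$$|\Psi_t(u)|\le K_t(1+|u|^\alpha),\qquad \psi_t(u):=\lim_{R\to\infty}R^{-\alpha}\Psi_t(Ru)\ \text{ exists},$$
and $\psi_t$ is not identically zero.

All coefficients are taken predictable. We write $A^c$ for the density of $\langle M^c\rangle$. Let $(T_p)_{p\ge1}$ be stopping times enumerating the jumps of $Y$ without repetition, with the value $\infty$ allowed. Their compensators are absolutely continuous, because $\langle M\rangle$ is.

Let $\mathcal S$ be the set of nonzero Lévy exponents that are positively homogeneous of degree $\alpha$, with the uniform distance on the unit sphere. By Lévy's continuity theorem, $\psi_t\in\mathcal S$. To $\psi\in\mathcal S$ we associate the Lévy process $S$ with $\mathbb Ee^{iu\cdot S_t}=e^{-t\psi(u)}$ and its generator
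$$L_\psi f(x)=-\int e^{iu\cdot x}\psi(u)\hat f(u)\,du,\qquad\text{where } f(x)=\int e^{iu\cdot x}\hat f(u)\,du.\tag{2.1}$$

A *rule* is a nondecreasing sequence of stopping times with $\tau_0=0$ and $\tau_j=T$ for $j$ large enough. It may use an independent randomization known at time $0$. We fix a sequence $\varepsilon_n\to0$. Given rules $(\tau^n_j)$, let $N^n$ be the number of $j\ge1$ with $\tau_j^n<T$. The lag, the renormalized error and the renormalized number of trades are
$$D^n_t=\frac{X_t-X_{\tau^n_j}}{\varepsilon_n}\ \text{ on }[\tau_j^n,\tau^n_{j+1}),\qquad Z^n=-\int_0^\cdot D^n_{t-}\cdot dY_t,\qquad \mathcal N^n=\varepsilon_n^\alpha N^n .$$

**Condition 2.1 (Admissibility).** A sequence of rules is admissible if $\sup_n\mathbb E[\mathcal N^n]<\infty$ and the processes $|D^n_t|^2_{A_t}$ are uniformly integrable for $dt\otimes d\mathbb P$.

A *hitting rule* is a rule of the following kind. At finitely many deterministic dates, the trader may rebalance and choose a new bounded open set $O\ni0$. At all other times, a trade occurs exactly when the lag leaves the current set.

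### 2.2 Comments and examples

The process $|D^n|^2_A$ is the rate at which the error accumulates variance. Condition 2.1 only prevents this variance from concentrating on sets of vanishing measure. In contrast with [3], it does not assume that a limit exists, nor prescribe its form. Assumption 2.1 asks for no continuity of the coefficients, and $\psi_t$ may be degenerate.

**Example 2.1 (Jump-diffusions).** If the diffusion matrix $\Sigma_t$ of $X$ is nonzero, then $\alpha=2$ and $\psi_t(u)=\frac12|u|^2_{\Sigma_t}$, whatever the jumps. The bound on $\Psi_t$ holds as soon as the characteristics of $X$ have integrable variation.

**Example 2.2 (Lévy models).** Let $X_t=\phi(t,U_t)$, where $\phi\in C^{1,2}$ has bounded derivatives. Here $U$ is a Lévy process with exponent $\Psi^U$, Lévy measure $F$ and no Gaussian part. Itô's formula gives
$$\big|\Psi_t(u)+iu\cdot\partial_t\phi-\Psi^U(\partial_x\phi^\top u)\big|\le\int\big(2\wedge C|u||z|^2\big)F(dz)=o(|u|).$$
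Suppose that $R^{-\alpha}\Psi^U(R\,\cdot)\to\psi^U$ locally uniformly, with $\alpha\ge1$. Then the second part of Assumption 2.1 holds with
$$\psi_t(u)=\psi^U(\partial_x\phi^\top u)-\mathbf 1_{\{\alpha=1\}}\,iu\cdot\partial_t\phi,$$
provided this exponent is nonzero. CGMY processes of index $\alpha\in(1,2)$ give a symmetric $\psi_t$. Normal inverse Gaussian processes give a Cauchy process with drift, and variance gamma processes give a pure drift. In the last two cases $\alpha=1$.

## 3 The limit laws of the hedging error

### 3.1 Relaxed rules

Let $\mathcal P_2$ be the set of probability measures on $\mathbb R^d$ with a finite second moment, endowed with the Wasserstein distance. The *trading intensity* of $\mu\in\mathcal P_2$ is
$$\nu_\psi(\mu)=\sup\{-\mu(L_\psi f):\ f\in C_c^\infty,\ f\ge0,\ f(0)\le1\}\in[0,\infty].\tag{3.1}$$
This is the least $\nu$ for which (1.1) holds in the sense of distributions. By (2.1), a fixed countable family of functions suffices in (3.1), and $\nu_\psi(\mu)$ is lower semicontinuous in $(\psi,\mu)$.

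For a real Brownian motion, the laws of finite intensity are those with a Lipschitz density that is convex on each side of the origin. In general, let $O\ni0$ be a bounded open set, $\tau$ the exit time of $S$ from $O$, and
$$\mu^O(g)=\frac1{\mathbb E[\tau]}\,\mathbb E\int_0^\tau g(S_t)\,dt .$$
Dynkin's formula shows that $\nu_\psi(\mu^O)\le1/\mathbb E[\tau]$.

**Definition 3.1 (Relaxed rule).** A relaxed rule is defined on an extension of the probability space, with a filtration $\mathbb G\supset\mathbb F$ in which all $\mathbb F$-martingales remain martingales. It consists of:

- a $\mathbb G$-predictable process $\mu$ with values in $\mathcal P_2$ such that, with $\nu_t=\nu_{\psi_t}(\mu_t)$,
$$\mathbb E\int_0^T\big(\mu_t(|x|^2_{A_t})+\nu_t\big)dt<\infty;\tag{3.2}$$
- a $\mathbb G$-adapted process $B$ which is a real Brownian motion for the filtration $(\mathcal G_t\vee\mathcal F)$;
- $\mathcal G_{T_p}$-measurable *marks* $\xi_p$ such that, on $\{T_p\le T\}$, the law of $\xi_p$ given $\mathcal G_{T_p-}\vee\mathcal F$ is $\mu_{T_p}$.

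Put $s_t=\int x\,\mu_t(dx)$ and $v_t=\mu_t(|x-s_t|^2_{A^c_t})^{1/2}$. The error and the number of trades of the relaxed rule are
$$Z=-\int_0^\cdot s_t\cdot dY_t+\int_0^\cdot v_t\,dB_t-\sum_{T_p\le\,\cdot}(\xi_p-s_{T_p})\cdot\Delta Y_{T_p},\qquad \mathcal N=\int_0^T\nu_t\,dt.\tag{3.3}$$

The series consists of orthogonal martingales and converges in $L^2$. The process $Z$ has drift $-s_t\cdot b_t$, and its martingale part has bracket $\langle Z\rangle=\int_0^\cdot\mu_t(|x|^2_{A_t})dt$. When prices jump, the law of $Z$ involves more than the first two moments of $\mu_t$.

### 3.2 The main result

Stable convergence is understood relative to $\mathcal F$, and the space of càdlàg paths carries the Skorokhod topology.

**Theorem 3.1.** *Under Assumption 2.1, the following statements hold.*

*(i) Every admissible sequence of rules has a subsequence along which $(Z^n,\mathcal N^n)$ converges stably in law to a pair $(Z,\bar{\mathcal N})$. Here $Z$ is the error of a relaxed rule whose number of trades satisfies $\mathcal N\le\bar{\mathcal N}$.*

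*(ii) For every relaxed rule, there is an admissible sequence of hitting rules such that $(Z^n,\mathcal N^n)\to(Z,\mathcal N)$ stably in law and $\mathbb E[\mathcal N^n]\to\mathbb E[\mathcal N]$.*

*In both cases, $\mathbb E[Z^n_T]\to\mathbb E[Z_T]$ and $\mathbb E\langle Z^n\rangle_T\to\mathbb E\langle Z\rangle_T$.*

**Corollary 3.1 (General criteria).** *Suppose that $\rho$ is bounded. Let $F(\omega,z,y)$ be measurable, continuous in the pair formed by the path $z$ and $y\ge0$, and nondecreasing in $y$. Assume that $|F|\le C(1+\sup_t|z_t|^2+y)$. Then*
$$\inf_{\text{admissible sequences}}\ \liminf_{n}\,\mathbb E[F(Z^n,\mathcal N^n)]=\inf_{\text{relaxed rules}}\mathbb E[F(Z,\mathcal N)].$$

The criterion need not be convex. It may depend on the market scenario and on the whole path of the error.

## 4 Efficient lag distributions

### 4.1 Shifted ellipsoids

Suppose that $\psi$ is symmetric, which is always the case when $\alpha=2$. Then $\psi(u)=\int|u\cdot e|^\alpha\Lambda(de)$ for a finite nonzero measure $\Lambda$ on the unit sphere. Set $c_\alpha=(1+\frac\alpha2)\Gamma(1+\alpha)$. For a positive definite matrix $G$, define
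$$\Phi(G)=c_\alpha\int|e|_G^\alpha\,\Lambda(de),\qquad J(G)=\alpha c_\alpha\int|e|_G^{\alpha-2}\,Gee^\top G\,\Lambda(de).$$

**Theorem 4.1.** *For every positive definite $A$, the equation*
$$\Phi(G)\,G+J(G)=A\tag{4.1}$$
*has a unique positive definite solution $G$, which is continuous in $(\psi,A)$. Write $\Phi=\Phi(G)$ and $J=J(G)$. If $\mu\in\mathcal P_2$ has mean $s$ and finite intensity $\nu$, then $As=Jm$ for some $m\in\mathbb R^d$, and*
$$\mu(|x|_A^2)\ \ge\ |m|_J^2+k_\alpha\,\Phi^{1+2/\alpha}\,\nu^{-2/\alpha},\qquad k_\alpha=\frac{\alpha}{2+\alpha}\Big(\frac2{2+\alpha}\Big)^{2/\alpha}.\tag{4.2}$$
*For $m\in\mathbb R^d$ and $r>0$, equality holds for the law $\mu^O$ of the ellipsoid*
$$O(m,r)=\{x:\ |x-m|_G^2<r+|m|_G^2\}.$$
*This law satisfies*
$$As=Jm,\qquad \nu=\frac{2\Phi}{2+\alpha}\,r^{-\alpha/2},\qquad \mu(|x|^2_A)=|m|_J^2+\frac{\alpha\Phi}{2+\alpha}\,r.\tag{4.3}$$
*The eigenvalues $\kappa_i\in[0,1)$ of $A^{-1}J$ satisfy (1.2).*

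For $d=1$ and $\alpha=2$, (4.2) is Pearson's inequality between kurtosis and skewness, as used in [10, 3]. For $\psi(u)=\frac12|u|^2_\Sigma$, equation (4.1) reads $2\operatorname{tr}(\Sigma G)G+4G\Sigma G=A$, which is the equation of Gobet and Landon [12].

The proof solves an obstacle problem for $L_\psi$ with a quadratic right-hand side. For the isotropic fractional Laplacian, the underlying identities are due to Dyda [5] on balls and to [1] on ellipsoids, and the obstacle problem was solved by Kitano [18]. Related ellipsoid laws for anisotropic Riesz energies are in [9]. We need an arbitrary, possibly singular, measure $\Lambda$, and we obtain it by restricting to lines. Dyda's identity is used in a similar way in [27].

From now on, $G_t$, $\Phi_t$, $J_t$ and $O_t(m,r)$ correspond to $(\psi_t,A_t)$. Since $\Phi G\le A$, we have $\Phi^{1+\alpha/2}\le\Phi(A)$. Hence $\Phi_t\le C(K_t+\operatorname{tr}A_t)$ is integrable.

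**Corollary 4.1.** *Suppose that $Y$ is continuous and $\psi_t$ is symmetric. For every relaxed rule, there is a relaxed rule made of ellipsoid laws with the same error process and no more trades.*

Indeed, $Z$ then depends on $\mu_t$ only through $s_t$ and $\mu_t(|x|^2_{A_t})$. We choose $(m_t,r_t)$ in (4.3) to match these two moments, and (4.2) shows that the intensity does not increase. So in diffusion models, shifted ellipsoids suffice for every criterion in Corollary 3.1.

The next result shows that the moments (4.3) are produced by the rule one would expect.

**Proposition 4.1.** *Suppose that $(\psi_t,A_t,m_t,r_t)$ has an $\mathbb F$-adapted version which is càdlàg in the parameter set of Theorem 4.1. Suppose also that the sets $O_t=O_t(m_t,r_t)$ lie between two fixed balls centered at $0$. Then the rules*
$$\tau^n_{j+1}=\inf\{t>\tau_j^n:\ X_t-X_{\tau^n_j}\notin\varepsilon_nO_t\}\wedge T$$
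*are admissible. Their limits in Theorem 3.1(i) satisfy (4.3) almost everywhere, and $\bar{\mathcal N}=\mathcal N$.*

### 4.2 One asset with arbitrary asymmetry

When $d=1$, every $\psi\in\mathcal S$ can be written as
$$\psi(u)=c\,(-iu)^a(iu)^{\hat a},\qquad c>0,\quad a,\hat a\in[0,1],\quad a+\hat a=\alpha,$$
where $a=\alpha\,\mathbb P[S_1>0]$, see [26].

**Theorem 4.2.** *For $\underline l,\overline l>0$, the law $\mu^O$ of the interval $O=(-\underline l,\overline l)$ satisfies*
$$\nu=\frac{c\,\Gamma(1+\alpha)}{\underline l^{\,\hat a}\,\overline l^{\,a}},\qquad s=\frac{a\overline l-\hat a\underline l}{1+\alpha},\qquad \mu^O(x^2)=\frac{(a\overline l-\hat a\underline l)^2+a\overline l^{\,2}+\hat a\underline l^{\,2}}{(1+\alpha)(2+\alpha)}.\tag{4.4}$$
*It has the smallest second moment among all laws with mean $s$ and intensity at most $\nu$. Moreover, every law $\mu$ of finite intensity with mean $s\ge0$ satisfies the sharp inequality*
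$$s^2\le\frac{a(2+\alpha)}{(1+a)(1+\alpha)}\,\mu(x^2).\tag{4.5}$$
*For $s\le0$, the same holds with $\hat a$ in place of $a$.*

In the setting of [22] we have $\alpha>1$, so $a,\hat a>0$ and intervals reach every pair $(s,\nu)\in\mathbb R\times(0,\infty)$. At the level of the limits, every rule is therefore dominated by a barrier rule for the criterion of [22] with a fixed cost per trade.

## 5 Asymptotic expectation-error optimization

In this section $\psi_t$ is symmetric. We put
$$\gamma_t=|\theta_t|^2_{J_t}\le\rho_t^2 .$$
This is the part of the squared Sharpe ratio that timing can capture. As in [3], we first measure the risk by the bracket of the error, and then by its true second moment.

### 5.1 The modified Sharpe ratio

**Theorem 5.1.** *With the convention $0/0=0$, every relaxed rule satisfies*
$$\mathbb E\langle Z\rangle_T\ \ge\ \frac{\mathbb E[Z_T]^2}{\mathbb E\int_0^T\gamma_t\,dt}+k_\alpha\,\frac{\big(\mathbb E\int_0^T\Phi_t\,dt\big)^{1+2/\alpha}}{\mathbb E[\mathcal N]^{2/\alpha}}.\tag{5.1}$$
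*Equality holds for the laws of the ellipsoids $O_t(-\zeta\theta_t,r)$, for any constants $\zeta\in\mathbb R$ and $r>0$.*

*Proof.* With $A_ts_t=J_tm_t$, we have $\mathbb E[Z_T]=-\mathbb E\int_0^Tm_t^\top J_t\theta_t\,dt$. We integrate (4.2) and apply the Cauchy–Schwarz inequality to the first term and Hölder's inequality to the second. Both are equalities when $m$ is proportional to $\theta$ and $\nu$ to $\Phi$. By (4.3), this is the case for the stated ellipsoids. ∎

The bound (5.1) also holds asymptotically for sequences that are not admissible, as long as $\mathbb E\langle Z^n\rangle_T$ and $\mathbb E[\mathcal N^n]$ are bounded. Indeed, the convergence of the occupation measures and Step 2 in Appendix A.2 need only these bounds. The processes $D^n\cdot b$ remain uniformly integrable, and Fatou's lemma handles the other terms.

By (5.1), the supremum of the modified Sharpe ratio $\mathbb E[Z_T]/(\mathbb E\langle Z\rangle_T)^{1/2}$ is $(\mathbb E\int_0^T\gamma_t\,dt)^{1/2}$. For one asset, $\gamma_t=\frac\alpha{1+\alpha}\rho_t^2$. In an isotropic model, $\gamma_t=\frac{\alpha}{d+\alpha}\rho^2_t$. In all cases (1.2) gives $\sum_i\kappa_i<\alpha\le2$. So however large the portfolio, common rebalancing times can exploit views efficiently in only a few directions at once.

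### 5.2 The mean square error

**Theorem 5.2.** *Suppose that $\rho$ is bounded and $\gamma$ is deterministic, and set $P_t=\exp(-\int_t^T\gamma_{t'}dt')$. For $\zeta\in\mathbb R$ and $k>0$,*
$$\inf_{\text{admissible sequences}}\liminf_n\,\mathbb E\big[(Z^n_T-\zeta)^2+k\mathcal N^n\big]=P_0\zeta^2+k^{\frac2{2+\alpha}}\,\mathbb E\int_0^TP_t^{\frac\alpha{2+\alpha}}\Phi_t\,dt.\tag{5.2}$$
*As the mesh of a grid $(t_i)$ tends to zero, this value is approached by the relaxed rules which use on $(t_i,t_{i+1}]$ the ellipsoids $O_t(m_t,r_t)$ with*
$$m_t=(Z_{t_i}-\zeta)\,\theta_t,\qquad r_t=(k/P_t)^{2/(2+\alpha)}.$$

*Proof.* By Corollary 3.1, we may work with relaxed rules. Let $V=Z-\zeta$. Integrating $PV^2$ by parts gives
$$\mathbb E[V_T^2+k\mathcal N]=P_0\zeta^2+\mathbb E\int_0^T\Big(P_t\big(\gamma_tV_t^2-2V_t\,s_t\cdot b_t+\mu_t(|x|^2_{A_t})\big)+k\nu_t\Big)dt.$$
By (4.2) and minimization over $\nu_t$, the integrand is at least
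$$P_t\,|m_t-V_t\theta_t|^2_{J_t}+k^{\frac2{2+\alpha}}P_t^{\frac\alpha{2+\alpha}}\Phi_t .$$
This proves the lower bound.

The stated relaxed rules are constructed interval by interval, from an independent Brownian motion and independent uniform variables generating the marks. For them the last bound is an equality, and its first term is $P_t\gamma_t(V_t-V_{t_i})^2$. By (4.3) and Gronwall's lemma, $\mathbb E[V_t^2]$ is bounded uniformly in $t$ and in the grid. Hence the expected integral of this term is of the order of the mesh. ∎

Take $\zeta=0$, so that the trader only wants a small error. If $\gamma$ is not almost everywhere zero, the value (5.2) is strictly smaller than for the same $X$ and $A$ with $b=0$. The drift is used to pull the running error back to zero. Hence it cannot be ignored, contrary to the conjecture in [22, Remark 2].

## 6 One explicit example: the CGMY model

Let $Y=Y_0e^U$, where $U$ is a Lévy process without Gaussian part. Its Lévy measure $F$ has density $C_0e^{-\lambda_\pm|z|}|z|^{-1-\alpha}$ for $\pm z>0$, with $1<\alpha<2$, $\lambda_+>2$ and $\lambda_->0$. Then $b_t=\bar bY_{t-}$ and $A_t=\sigma^2Y_{t-}^2$, where
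$$\bar b=\log\mathbb E[e^{U_1}],\qquad\sigma^2=\int(e^z-1)^2F(dz).$$
Let $X_t=\phi(t,U_t)$ be as in Example 2.2, with $\partial_x\phi\neq0$. Then $\psi_t(u)=c|\partial_x\phi|^\alpha|u|^\alpha$, with $c=2C_0\int_0^\infty(1-\cos z)z^{-1-\alpha}dz$. Equation (4.1) gives $G_t=l_t^{-2}$, where
$$l_t=\Big(\frac{\Gamma(3+\alpha)\,c\,|\partial_x\phi(t,U_{t-})|^\alpha}{2\sigma^2Y_{t-}^2}\Big)^{\frac1{2+\alpha}},\qquad\Phi_t=\frac{\sigma^2Y_{t-}^2l_t^2}{1+\alpha},\qquad\gamma=\frac\alpha{1+\alpha}\frac{\bar b^2}{\sigma^2}.$$
Theorem 5.2 applies with $P_t=e^{-\gamma(T-t)}$. On $(t_i,t_{i+1}]$, the two barriers for the lag are
$$m_t\pm\sqrt{m_t^2+(k/P_t)^{2/(2+\alpha)}\,l_t^2},\qquad m_t=\frac{\bar b\,(Z_{t_i}-\zeta)}{\sigma^2Y_{t-}} .$$
When $\bar b=0$, they are symmetric and proportional to $l_t$.

## Appendix A: Proofs

The constant $C$ may change from line to line. A process is called *elementary* if it takes finitely many values and, for some deterministic grid, is constant and known at time $t_i$ on each $(t_i,t_{i+1}]$. A predictable process with finitely many values can be approximated in measure by elementary processes with the same values. Mollifiers $\eta$ are smooth, even, nonnegative and compactly supported.

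We use two facts on stable convergence in Polish spaces [15]. A tight sequence has a stably convergent subsequence. Stable convergence extends to bounded test functions that are measurable in $\omega$ and continuous in the other variable. Since $\mathcal F$ is countably generated, stable convergence is also metrizable.

### A.1 A balance identity

We drop the index $n$ and write $\Delta_j=(X_{\tau_j}-X_{\tau_{j-1}})/\varepsilon$.

**Lemma A.1.** *Let $f\in C_c^\infty$. As $\varepsilon\to0$, uniformly over all rules,*
$$\mathbb E\sup_{t<T}\Big|\int_0^tL_{\psi_{t'}}f(D_{t'})\,dt'+\varepsilon^\alpha\sum_{j\ge1:\,\tau_j\le t}\big(f(0)-f(\Delta_j)\big)\Big|\to0 .$$

*Proof.* Let $L^\varepsilon_t$ be the operator (2.1) with exponent $\varepsilon^\alpha\Psi_t(\cdot/\varepsilon)$. For $\varepsilon\le1$, Assumption 2.1 and dominated convergence give
$$\|L_t^\varepsilon f\|_\infty\le CK_t,\qquad\mathbb E\int_0^T\|L^\varepsilon_tf-L_{\psi_t}f\|_\infty dt\to0.$$
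By Itô's formula between the trades,
$$f(D_t)-f(0)=\varepsilon^{-\alpha}\int_0^tL_{t'}^\varepsilon f(D_{t'})\,dt'+\sum_{j\ge1:\,\tau_j\le t}\big(f(0)-f(\Delta_j)\big)+M^f_t .$$
Here $M^f$ is a local martingale with bracket $\varepsilon^{-\alpha}\int_0^\cdot(L_t^\varepsilon(f^2)-2fL_t^\varepsilon f)(D_t)\,dt$. Hence $\mathbb E\sup_t|\varepsilon^\alpha M_t^f|^2\le C\varepsilon^\alpha$. It remains to multiply the identity by $\varepsilon^\alpha$. ∎

### A.2 Proof of Theorem 3.1(i)

We include the randomization in $\mathcal F_0$. This is harmless, since a relaxed rule over the enlarged filtration is also one over the original filtration.

**Step 1: Compactness.** Put
$$\Pi^n=dt\,\delta_{D^n_t}(dx),\qquad I^n=\int_0^\cdot D^n_{t-}\cdot dM^c_t,\qquad\xi^n_p=D^n_{T_p-}\mathbf 1_{\{T_p\le T\}}.$$
Since $A$ is positive definite, the measure of $\{|D^n|>R\}$ tends to $0$ as $R\to\infty$, uniformly in $n$. So $(\Pi^n)$ is tight. Each sequence $(\xi_p^n)_n$ is also tight, because $T_p$ has an absolutely continuous compensator. By uniform integrability, the brackets $\langle I^n\rangle$ are equicontinuous in probability, so $(I^n)$ is tight in $C[0,T]$.

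Along a subsequence, $(\Pi^n,I^n,(\xi^n_p)_p,\mathcal N^n)$ converges stably to some $(\Pi,I,(\xi_p)_p,\bar{\mathcal N})$. Let $\mathbb G$ be the usual augmentation of the filtration generated at time $t$ by $\mathcal F_t$ and by
$$\Pi|_{[0,t]\times\mathbb R^d},\qquad I_{\cdot\wedge t},\qquad(\xi_p\mathbf 1_{\{T_p\le t\}})_p.\tag{A.1}$$
Differentiating from the left, we write $\Pi=\mu_t(dx)dt$ with $\mu$ predictable.

Let $g_t(\omega,x)$ be measurable and continuous in $x$, with $(g_t(D^n_t))_n$ uniformly integrable. Then, jointly with the variables above,
$$\int_0^\cdot g_t(D^n_t)\,dt\to\int_0^\cdot\mu_t(g_t)\,dt.\tag{A.2}$$
For bounded $g$, this holds because $\Pi\mapsto\int g\,d\Pi$ is continuous on measures whose time marginal is Lebesgue measure. The general case follows by truncation. It applies in particular to $|x|^2_{A_t}$, $x\cdot b_t$ and $L_{\psi_t}f$. The first two choices give the convergence of the moments stated in the theorem.

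**Step 2: The number of trades.** Let $f_i$ be functions as in (3.1), and let $(t_i)$ be a finite grid. Since $f_i(0)-f_i(\Delta_j)\le1$, Lemma A.1 and (A.2) give
$$\bar{\mathcal N}\ge-\sum_i\int_{t_i}^{t_{i+1}}\mu_t(L_{\psi_t}f_i)\,dt\qquad\text{a.s.}$$
We take the supremum over rational grids and over the countable family in (3.1). This yields $\bar{\mathcal N}\ge\int_0^T\nu_t\,dt$, and (3.2) follows.

**Step 3: The continuous part.** Call *test variable at time $t_0$* a bounded function $\varphi$ of $\omega$ and of the variables (A.1) at $t=t_0$, which is $\mathcal F_{t_0}$-measurable in $\omega$ and continuous in the other arguments. Its version $\varphi^n$ before the limit is $\mathcal F_{t_0}$-measurable.

For a bounded $\mathbb F$-martingale $U$, the processes
$$U,\qquad UI^n-\int_0^\cdot D_t^n\cdot d\langle U,M^c\rangle_t,\qquad(I^n)^2-\int_0^\cdot|D_t^n|^2_{A_t^c}dt$$
are martingales. They are uniformly integrable in $n$: split $D^n$ according to whether $|D^n|_A\le R$, and use the Burkholder–Davis–Gundy and Kunita–Watanabe inequalities. We multiply their increments by $\varphi^n$ and pass to the limit with (A.2).

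It follows that $\mathbb F$-martingales are $\mathbb G$-martingales. It also follows that $I'=I-\int_0^\cdot s_t\cdot dM_t^c$ is a continuous $\mathbb G$-martingale with bracket $\int_0^\cdot v_t^2dt$, orthogonal to all bounded $\mathbb F$-martingales. For bounded $\mathcal G_{t_0}$-measurable $\varphi$ and $t>t_0$, we then have
$$\mathbb E[U_T\,\varphi\,(I'_t-I'_{t_0})]=\mathbb E[\varphi\,(U_tI'_t-U_{t_0}I'_{t_0})]=0 .$$
So $I'$ is a martingale for $(\mathcal G_t\vee\mathcal F)$. After adjoining an independent Brownian motion, to be used where $v=0$, we can write $I'=-\int_0^\cdot v_t\,dB_t$ with $B$ as in Definition 3.1.

**Step 4: The marks.** Let now $U$ be a bounded $\mathcal F$-measurable variable. The dual predictable projection of $U\mathbf 1_{[T_p,T]}$ has the form $\int_0^\cdot k_t\,dt$, and by Step 3 it is the same in $\mathbb F$ and in $\mathbb G$. For a bounded continuous $g$ and a test variable at time $t_0$,
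$$\mathbb E\big[U\varphi^ng(\xi^n_p)\mathbf 1_{\{t_0<T_p\le T\}}\big]=\mathbb E\Big[\varphi^n\int_{t_0}^Tg(D^n_t)k_t\,dt\Big].$$
In the limit, since $\mu$ is predictable,
$$\mathbb E\big[U\varphi\, g(\xi_p)\mathbf 1_{\{t_0<T_p\le T\}}\big]=\mathbb E\Big[\varphi\int_{t_0}^T\mu_t(g)k_t\,dt\Big]=\mathbb E\big[U\varphi\,\mu_{T_p}(g)\mathbf 1_{\{t_0<T_p\le T\}}\big].$$
The variables $U\varphi\mathbf 1_{\{t_0<T_p\}}$ form a multiplicative class generating $\mathcal G_{T_p-}\vee\mathcal F$. So the marks have the required conditional laws.

**Step 5: The error.** Let $M^p=\Delta Y_{T_p}\mathbf 1_{[T_p,T]}-\int_0^\cdot\beta^p_t\,dt$ be the compensated $p$-th jump. We have $|x\cdot\beta_t^p|^2\le|x|_{A_t}^2k_t^p$, where $k^p$ is the density of the compensator of $T_p$. So (A.2) applies to $x\cdot\beta^p_t$. With $Y^q=\int_0^\cdot b_t\,dt+M^c+\sum_{p\le q}M^p$, we deduce that
$$\int_0^\cdot D^n_{t-}\cdot dY^q_t\to\int_0^\cdot s_t\cdot dY_t^q+I'+\sum_{p\le q,\ T_p\le\,\cdot}(\xi_p-s_{T_p})\cdot\Delta Y_{T_p}.$$
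The right-hand side tends to $-Z$ as $q\to\infty$. The density of $\langle Y-Y^q\rangle$ is at most $A$ and decreases to $0$. By Condition 2.1, $\int_0^\cdot D^n_{t-}\cdot d(Y-Y^q)_t$ therefore tends to $0$ in $L^2$, uniformly in time and in $n$. Hence $Z^n\to Z$. ∎

Finitely many tight sequences of $\mathcal F_{t_i}$-measurable variables can be carried through this proof, their limits being added to $\mathcal G_{t_i}$. We use this remark below.

### A.3 Proof of Theorem 3.1(ii)

#### Part 1: An optimal stopping lemma

**Lemma A.2.** *Let $\psi\in\mathcal S$, $L=L_\psi$ and $q(x)=|x|_A^2+g(x)$, with $A$ positive definite and $g$ bounded and Lipschitz. For every $\delta>0$, there exist $\lambda\in\mathbb R$, functions $f,h\in C_c^\infty$ and a bounded open set $O\ni0$ such that*
$$f\ge0,\qquad f(0)\le1,\qquad q-Lf\ge\lambda-\delta\ \text{ on }\mathbb R^d,\tag{A.3}$$
$$h(0)-h\ge1\ \text{ outside }O,\qquad q-Lh\le\lambda+\delta\ \text{ on }O.\tag{A.4}$$

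*Proof.* With the supremum taken over bounded stopping times, set
$$u_\lambda(x)=\sup_\tau\,\mathbb E\int_0^\tau\big(\lambda-q(x+S_t)\big)dt .$$

Since $L\ne0$, some $\chi_0\in C_c^\infty$ satisfies $L\chi_0(0)<0$. We can make $\chi_0$ nonnegative by adding a cutoff function of large radius $R$, which changes $L\chi_0$ by $O(R^{-\alpha})$. Then $L\chi_0\le C|x|^2-c$ for some $c>0$. Given $\lambda$, a suitable multiple $\chi$ of a dilation of $\chi_0$ thus satisfies
$$\lambda-q\le-L\chi-c'(1+|x|^2),\qquad c'>0 .$$
By Dynkin's formula, $0\le u_\lambda\le\chi$, and any $\tau$ with a nonnegative reward satisfies $\mathbb E\int_0^\tau(1+|x+S_t|^2)dt\le C$. Hence $u_\lambda$ has compact support and is locally Lipschitz in $(\lambda,x)$.

Let $\sigma=t\wedge\inf\{t':|S_{t'}|>R\}$. The dynamic programming principle gives
$$u_\lambda(x)\ge\mathbb E\Big[\int_0^\sigma\big(\lambda-q(x+S_{t'})\big)dt'+u_\lambda(x+S_\sigma)\Big].$$
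Equality holds if $u_\lambda\ge c>0$ on the closed ball of center $x$ and radius $R$. Indeed, a $\delta'$-optimal time then stops before $\sigma$ with probability at most $\delta'/c$. We convolve with a mollifier $\eta$, apply Dynkin's formula and let $t\to0$. This gives
$$L(u_\lambda*\eta)\le q*\eta-\lambda,$$
with equality at each $x$ such that $x+\operatorname{supp}\eta\subset\{u_\lambda>0\}$. Moreover $q*\eta-q\to0$ uniformly as the support of $\eta$ shrinks.

The function $\lambda\mapsto u_\lambda(0)$ is convex, vanishes for $\lambda\le\inf q$ and tends to infinity. Choose $\lambda$ with $u_\lambda(0)=1$. Then $u_{\lambda-\delta/2}(0)<1$, and $u_{\lambda+\delta/2}(0)=1+3c$ for some $c>0$. For $\eta$ with small enough support, we can take
$$f=u_{\lambda-\delta/2}*\eta,\qquad h=u_{\lambda+\delta/2}*\eta,\qquad O=\{u_{\lambda+\delta/2}>c\}.\qquad∎$$

#### Part 2: Relaxed rules without feedback

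We write $N_t$ for the number of trades up to time $t$.

**Lemma A.3.** *Let $\mu$ be $\mathbb F$-predictable and satisfy (3.2). There is an admissible sequence of hitting rules such that $\Pi^n\to\mu_t(dx)dt$ in probability and $\varepsilon_n^\alpha N^n_t\to\int_0^t\nu_{t'}dt'$ in $L^1$ for every $t$. The rules can be required to trade at any given finite set of dates.*

*Proof.* Let $g_1=|x|_{A_t}^2$, and let $g_2,\dots,g_k$ be bounded Lipschitz functions. The *excess* of a rule is the process $\mathcal E$ in $\mathbb R^{k+1}$ defined by
$$\mathcal E^0_t=\varepsilon^\alpha N_t-\int_0^t\nu_{t'}dt',\qquad\mathcal E^l_t=\int_0^t\big(g_l(D_{t'})-\mu_{t'}(g_l)\big)dt',\quad1\le l\le k.$$
We first control one linear combination of its coordinates, and then all coordinates at once. Below, $o(1)$ denotes a term tending to $0$ in $L^1$ as $\varepsilon\to0$.

*Step 1: One direction.* Fix $w\in(0,\infty)^{k+1}$ and put $q_t=\sum_{l\ge1}w_lg_l/w_0$. For a pair $(h,O)$ satisfying the first condition in (A.4), define the defect
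$$e_t(h,O)=\Big(\sup_O\,(q_t-L_{\psi_t}h)-\mu_t(q_t)-\nu_t\Big)^+\le C(K_t+\operatorname{tr}A_t).$$
Apply Lemma A.2 at a given value of $(\psi,A)$. By (2.1) and the quadratic growth of $q$, its conclusions persist, with $2\delta$, in a neighborhood of this value. When $(\psi_t,A_t)$ lies in this neighborhood, (3.1) and (A.3) give $\mu_t(q_t)+\nu_t\ge\lambda-2\delta$, and so $e_t(h,O)\le4\delta$.

Countably many such neighborhoods cover the parameter space, and $\delta$ is arbitrary. By dominated convergence, we can find finitely many pairs whose smallest defect is as small as we wish in $L^1$. Approximating the minimizing index, we obtain an elementary process $(h_t,O_t)$ for which $e^w_t=w_0\,e_t(h_t,O_t)$ is as small as we wish in $L^1$.

Let $(t_1,t_2]$ be contained in a cell of its grid. Suppose that the trader rebalances at $t_1$, at $t_2$, and in between whenever the lag leaves $O_t$. There are finitely many such trades, since $X$ is càdlàg. Each exit satisfies $h_t(0)-h_t(\Delta_j)\ge1$, so Lemma A.1 gives
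$$\varepsilon^\alpha(N_{t_2}-N_{t_1})\le-\int_{t_1}^{t_2}L_{\psi_t}h_t(D_t)\,dt+o(1).$$
Therefore, whatever was done before $t_1$,
$$w\cdot(\mathcal E_{t_2}-\mathcal E_{t_1})\le\int_{t_1}^{t_2}e^w_t\,dt+o(1),\qquad\sup_{t_1\le t\le t_2}|\mathcal E_t-\mathcal E_{t_1}|\le\int_{t_1}^{t_2}H_t\,dt+o(1).\tag{A.5}$$
Here $H$ is integrable and does not depend on $t_1,t_2$.

*Step 2: All directions.* The negative parts of the coordinates of $\mathcal E_{t_2}-\mathcal E_{t_1}$ have a sum at most $\int_{t_1}^{t_2}H^0_tdt$, where
$$H^0_t=\nu_t+\mu_t(g_1)+2\sum_{l\ge2}\|g_l\|_\infty.$$
Fix $\delta>0$. Choose a finite set $\mathcal W\subset(0,\infty)^{k+1}$ such that every nonnegative unit vector $\hat w$ satisfies $\hat w\le w\le\hat w+\delta$, coordinatewise, for some $w\in\mathcal W$. Apply Step 1 to each $w\in\mathcal W$, in such a way that $e=\sum_we^w$ satisfies $\mathbb E\int_0^Te_t\,dt\le\delta$. Take a common $H$, and a grid $(t_i)$ that refines all the grids involved and contains the prescribed dates.

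At time $t_i$, write the coordinatewise positive part as $\mathcal E^+_{t_i}=|\mathcal E_{t_i}^+|\hat w$. Until $t_{i+1}$, follow the rule of Step 1 for a corresponding $w\in\mathcal W$. With $y_i=\mathcal E_{t_{i+1}}-\mathcal E_{t_i}$, (A.5) gives
$$(\hat w\cdot y_i)^+\le\int_{t_i}^{t_{i+1}}(e_t+\delta H^0_t)\,dt+o(1).$$
On the other hand,
$$|\mathcal E^+_{t_{i+1}}|^2\le|\mathcal E_{t_i}^++y_i|^2\le\big(|\mathcal E^+_{t_i}|+(\hat w\cdot y_i)^+\big)^2+|y_i|^2 .$$
By induction, every $|\mathcal E^+_{t_i}|$ is at most the sum of all the terms $(\hat w\cdot y_j)^+$ plus $(\sum_j|y_j|^2)^{1/2}$. Using (A.5) again,
$$\sup_t|\mathcal E^+_t|\le\int_0^T(e_t+\delta H_t^0)\,dt+2\Big(\sum_i\Big(\int_{t_i}^{t_{i+1}}H_t\,dt\Big)^2\Big)^{1/2}+o(1).$$
The middle term tends to $0$ in $L^1$ with the mesh. So $\limsup_{\varepsilon\to0}\mathbb E\sup_t|\mathcal E_t^+|$ can be made arbitrarily small.

*Step 3: Conclusion.* Let $g_2,g_3,\dots$ be a sequence of Lipschitz functions which is dense in $C_c(\mathbb R^d)$ and closed under change of sign. A diagonal argument gives hitting rules for which $\mathbb E\sup_t(\mathcal E_t^l)^+\to0$ for every $l$. The coordinates $l\ge2$ give the convergence of $\Pi^n$. The coordinate $l=1$ gives
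$$\limsup_n\mathbb E\int_0^T|D^n_t|^2_{A_t}dt\le\mathbb E\int_0^T\mu_t(|x|^2_{A_t})\,dt.\tag{A.6}$$
Subtracting the convergent expectations of $|D^n_t|_{A_t}^2\wedge R$, we see that (A.6) implies uniform integrability. Finally, the positive part of $\mathcal E^0_t$ tends to $0$ in $L^1$. Its negative part is dominated, and it tends to $0$ in probability by Step 2 of Section A.2 applied on $[0,t]$. ∎

#### Part 3: General relaxed rules

*Step 1: Reduction to finitely many laws.* Under the normalized measure $dt\otimes d\mathbb P$, consider the conditional law of $\mu$ given the $\mathbb F$-predictable $\sigma$-field. Represent it as the image of Lebesgue measure on $[0,1]$ by a jointly measurable map $y\mapsto\mu^y_t(\omega)$. Draw independent uniform points $y_1,y_2,\dots$, and put $\mu^k=\mu^{y_k}$ and $\nu_t^k=\nu_{\psi_t}(\mu_t^k)$.

By Fubini's theorem, for almost every draw the $\mu^k$ are $\mathbb F$-predictable and satisfy (3.2). Since an independent sample is dense in the support of its law, $(\mu_t,\nu_t)$ also lies almost everywhere in the closure of $\{(\mu^k_t,\nu_t^k)\}_k$. Fix such a draw, and let $W_t$ be the quadratic Wasserstein distance for the norm $|\cdot|_{A_t}$. By dominated convergence, for each $\delta>0$ there is a $\mathbb G$-elementary index process $\iota$ such that $\mu'_t=\mu_t^{\iota_t}$ satisfies
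$$\mathbb E\int_0^T\big(W_t(\mu_t,\mu'_t)^2+|\nu_t-\nu'_t|\big)dt\le\delta.\tag{A.7}$$

Adjoin independent uniform variables revealed at the times $T_p$. Optimal couplings can be chosen measurably [25, Corollary 5.22]. We can therefore construct marks $\xi_p'$ such that, given $\mathcal G_{T_p-}\vee\mathcal F$, the pair $(\xi_p,\xi'_p)$ is an optimal coupling of $\mu_{T_p}$ and $\mu'_{T_p}$. Then $(\mu',B,\xi')$ is a relaxed rule, with error $Z'$.

By the triangle inequality, $(v_t-v_t')^2$ is at most the mean of $|(x-s_t)-(x'-s'_t)|^2_{A_t^c}$ under the coupling. Adding the contributions of the three orthogonal terms in (3.3), the martingale part of $Z-Z'$ has squared $L^2$ norm at most $\mathbb E\int_0^TW_t^2dt\le\delta$. Its drift is at most $\rho_tW_t$. So $(Z',\mathcal N')\to(Z,\mathcal N)$ as $\delta\to0$.

*Step 2: Realization of $\mu'$.* Let $(t_i)$ be the grid of $\iota$, and $\iota_i$ its value on $(t_i,t_{i+1}]$. Let $z_i$ be the path of $Z'-Z'_{t_i}$ on $[t_i,t_{i+1}]$, and put $\mathbf h_i=(\iota_0,z_0,\dots,\iota_{i-1},z_{i-1})$. The joint law of these variables with $\omega$ is determined by two properties.

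(a) Given $\mathcal G_{t_i}\vee\mathcal F$, the increments of $B$ and the marks in $(t_i,t_{i+1}]$ are independent, and the marks have laws $\mu^{\iota_i}_{T_p}$. To see this, order finitely many jump times, which are $\mathcal F$-measurable, and condition successively. So the conditional law of $z_i$ is a kernel $Q_i(\omega,\iota_i)$. It is the same for every relaxed rule that uses $\mu^{\iota_i}$ on this interval.

(b) Since $\mathbb F$-martingales are $\mathbb G$-martingales, $\mathcal G_{t_i}$ and $\mathcal F$ are conditionally independent given $\mathcal F_{t_i}$. So the law of $\iota_i$ given $\mathcal F$ and $\mathbf h_i$ is a probability vector $\varphi_i(\omega,\mathbf h_i)$ which is $\mathcal F_{t_i}$-measurable in $\omega$.

We construct the rules by induction on $i$. Suppose that they are defined up to $t_i$, with histories $\mathbf h^n_i\to\mathbf h_i$ stably. In $L^1$ of the law of $(\omega,\mathbf h_i)$, approximate $\varphi_i$ by probability vectors $\varphi_i^j$ which are $\mathcal F_{t_i}$-measurable in $\omega$ and continuous in $\mathbf h_i$. Using a fresh randomization, draw $\iota^n_i$ with law $\varphi_i^{j(n)}(\omega,\mathbf h^n_i)$. If $j(n)\to\infty$ slowly enough, then $(\mathbf h_i^n,\iota^n_i)\to(\mathbf h_i,\iota_i)$ stably.

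On $\{\iota_i^n=k\}$, trade during $[t_i,t_{i+1}]$ at the times given by Lemma A.3 for $\mu^k$, with the grid dates prescribed. The resulting sequence is pasted from finitely many admissible sequences, so it is admissible. Apply part (i) on $[0,t_{i+1}]$, carrying the indices along. Every limit point is a relaxed rule that uses $\mu^{\iota_i}$ on the last interval. By (a), $\mathbf h^n_{i+1}\to\mathbf h_{i+1}$ stably.

At the end of the induction, $Z^n\to Z'$ stably. By Lemma A.3, this holds jointly with $\Pi^n\to\mu'_t(dx)dt$ and $\mathcal N^n\to\mathcal N'$, and $\mathbb E[\mathcal N^n]\to\mathbb E[\mathcal N']$.

*Step 3: Conclusion.* We let $\delta$ tend to $0$ slowly with $n$. By (A.7), we obtain hitting rules such that $(Z^n,\mathcal N^n,\Pi^n)\to(Z,\mathcal N,\mu_t(dx)dt)$ stably, $\mathbb E[\mathcal N^n]\to\mathbb E[\mathcal N]$, and (A.6) holds. As in Lemma A.3, this sequence is admissible. ∎

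### A.4 Proof of Corollary 3.1

We first show that $\sup_t|Z^n_t|^2$ is uniformly integrable along an admissible sequence. The contribution of $D^n\mathbf 1_{\{|D^n|>R\}}$ is small in $L^2$, uniformly in $n$. For the bounded part, the drift is dominated by $R\int_0^T|b_t|dt\in L^2$. Write $M$ as a bounded martingale plus a martingale which is small in $L^2$. The integrals against the first are bounded in $L^4$, and those against the second are small in $L^2$. This proves the claim.

By monotonicity, $F\ge-C(1+\sup_t|z_t|^2)$. Theorem 3.1(i) and Fatou's lemma then give the inequality "$\ge$". In Theorem 3.1(ii), the variables $\mathcal N^n$ converge in law together with their means, so they are uniformly integrable. This gives "$\le$". ∎

### A.5 Proofs of Theorems 4.1 and 4.2

We start with a verification lemma and a one-dimensional computation.

**Lemma A.4.** *Let $u\ge0$ be continuous with compact support, and let $Q$ be a quadratic polynomial. Suppose that $L_\psi u\le Q$ in the sense of distributions, with equality on $O=\{u>0\}$. Then every $\mu\in\mathcal P_2$ of finite intensity satisfies*
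$$\mu(Q)+u(0)\,\nu_\psi(\mu)\ge0.$$
*If $0\in O$, equality holds for $\mu^O$.*

*Proof.* We have $\mu(Q*\eta)\ge\mu(L_\psi(u*\eta))\ge-\nu_\psi(\mu)\,(u*\eta)(0)$. Shrinking $\eta$ gives the inequality.

Let $\tau_c$ be the exit time of $S$ from $\{u>c\}$. Dynkin's formula for $u*\eta$ gives in the limit
$$\mathbb E\,u(S_{\tau_c})-u(0)=\mathbb E\int_0^{\tau_c}Q(S_t)\,dt.$$
By quasi-left-continuity, $\tau_c$ increases to the exit time $\tau$ of $O$ as $c\downarrow0$. Hence $\mu^O(Q)=-u(0)/\mathbb E[\tau]$. Since $\nu_\psi(\mu^O)\le1/\mathbb E[\tau]$, equality follows. ∎

The equality inside the interval in the next lemma is a Jacobi polynomial identity of the type found in [5, 8]. We also need the inequality outside.

**Lemma A.5.** *Let $d=1$, $\psi(u)=(-iu)^a(iu)^{\hat a}\in\mathcal S$ and $w(x)=x_+^{1+\hat a}(1-x)_+^{1+a}$. Then*
$$L_\psi w\le Q(x):=\Gamma(1+\alpha)\Big(\frac{(1+\alpha)(2+\alpha)}2x^2-(1+\alpha)(1+a)x+\frac{a(1+a)}2\Big)$$
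*in the sense of distributions, with equality on $(0,1)$.*

*Proof.* The case $\alpha=2$ is a direct differentiation. For $\alpha<2$, set $g_+(x)=|x|^{1+\hat a}(x-1)_+^{1+a}$, $g_-(x)=(-x)_+^{1+\hat a}|1-x|^{1+a}$ and
$$R(x)=\frac1{\Gamma(2-\alpha)}\int_0^\infty\big(g_+(x-y)+g_-(x+y)\big)y^{1-\alpha}dy .$$
The functions $g_\pm$ are convex. So $R$ is convex, and it vanishes on $[0,1]$. It suffices to prove that
$$L_\psi w=Q-R''.\tag{A.8}$$
Once paired with a test function, both sides are analytic in $(a,\hat a)$ on the connected domain where $\operatorname{Re}a>-1$, $\operatorname{Re}\hat a>-1$ and $0<\operatorname{Re}(a+\hat a)<2$. We may therefore assume that $a,\hat a\in(0,1)$ and $\alpha>1$.

In this range, a comparison of Fourier multipliers shows that $L_\psi w$ is the second derivative of $x\mapsto\int w(y)k(y-x)dy$, where
$$k(z)=\frac{\Gamma(\alpha-1)}\pi\big(\sin(\pi a)\mathbf 1_{\{z>0\}}+\sin(\pi\hat a)\mathbf 1_{\{z<0\}}\big)|z|^{1-\alpha}.$$
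For real $x$, consider $H(z)=z^{1+\hat a}(z-1)^{1+a}(z-x)^{1-\alpha}$, with principal branches. The exponents add up to $3$, so $H$ is analytic outside $[0\wedge x,1\vee x]$. Its coefficient of $z^{-1}$ at infinity is
$$p(x)=\sum_{j=0}^4\binom{1+a}{4-j}\binom{1-\alpha}jx^j.$$
Shrinking a large circle onto the cut gives $p(x)=-\frac1\pi\int\operatorname{Im}H(y+i0)\,dy$. On $(0,1)$, the ratio $-\operatorname{Im}H/|H|$ equals $\sin(\pi a)$ if $y>x$ and $\sin(\pi\hat a)$ if $y<x$. On the rest of the cut it equals $\sin(\pi(\alpha-1))$. By Euler's reflection formula,
$$\Gamma(\alpha-1)\,p(x)=\int w(y)k(y-x)\,dy+R(x).$$
Since $\Gamma(\alpha-1)p''=Q$, differentiating twice proves (A.8). ∎

*Proof of Theorem 4.2.* Write $y=\underline l$ and $z=\overline l$. After an affine change of variable, Lemmas A.5 and A.4 apply to $u(x)=(x+y)_+^{1+\hat a}(z-x)_+^{1+a}$. For all $y\ge0$, $z>0$ and every $\mu$ with mean $s$ and finite intensity $\nu$, we get
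$$\begin{aligned}&\frac{(1+\alpha)(2+\alpha)}2\,\mu(x^2)+(1+\alpha)\big((1+\hat a)y-(1+a)z\big)s+\frac{\nu\,y^{1+\hat a}z^{1+a}}{c\,\Gamma(1+\alpha)}\\&\qquad+\frac{\hat a(1+\hat a)}2y^2-(1+a)(1+\hat a)yz+\frac{a(1+a)}2z^2\ \ge\ 0.\end{aligned}\tag{A.9}$$
For $y>0$, equality holds for the law of $(-y,z)$. This proves the minimality of its second moment.

For this law, the two partial derivatives of the left-hand side vanish at $(y,z)$. With $\tilde\nu=\nu y^{\hat a}z^a/(c\,\Gamma(1+\alpha))$, this reads
$$(1+\alpha)s+\hat ay-(1+a)z+\tilde\nu z=0,\qquad-(1+\alpha)s+az-(1+\hat a)y+\tilde\nu y=0.$$
Adding the two equations gives $\tilde\nu=1$, and then the value of $s$. The second moment is read from the equality in (A.9). This proves (4.4).

Finally, (4.5) follows from (A.9) with $y=0$ by minimizing over $z$. Letting $\underline l\to0$ in (4.4) shows that it is sharp. The case $s\le0$ is symmetric. ∎

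*Proof of Theorem 4.1.* Minimize $\Phi(G)(\det G)^{1/2}$ over positive definite matrices with $\operatorname{tr}(AG^{-1})=1$. The constraint implies $G\ge A$, so the objective is coercive and a minimizer exists. Since $J(G)=2G\,\nabla\Phi(G)\,G$, the Lagrange condition says that $\Phi(G)G+J(G)$ is a positive multiple of $A$. By homogeneity, a multiple of the minimizer solves (4.1).

Let $G$ be any solution, and put $u(x)=(R-|x|_G^2)_+^{1+\alpha/2}$ with $R>0$. With $a=\hat a$, Lemma A.5 gives on the real line
$$-(-\partial_y^2)^{\alpha/2}(\ell-y^2)_+^{1+\alpha/2}\le c_\alpha\big((1+\alpha)y^2-\ell\big),\tag{A.10}$$
with equality where $y^2<\ell$. The inequality is trivially true for $\ell\le0$. On the line through $x$ with direction $e$,
$$R-|x+ye|_G^2=|e|_G^2\big(\ell-(y+y_0)^2\big),\qquad y_0=\frac{e^\top Gx}{|e|_G^2},\quad\ell=y_0^2+\frac{R-|x|_G^2}{|e|_G^2}.$$
By (A.10) and Fubini's theorem,
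$$-(-\partial_e^2)^{\alpha/2}u(x)\le c_\alpha|e|_G^\alpha\Big(\alpha\frac{(e^\top Gx)^2}{|e|^2_G}+|x|_G^2-R\Big),$$
with equality on $\{u>0\}$. Integrating against $\Lambda(de)$ and using (4.1), we obtain $L_\psi u\le|x|_A^2-\Phi R$, with equality on $\{u>0\}$.

We now apply Lemma A.4 to $u(\cdot-m)$ with $R=r+|m|_G^2$. For all $m$ and all $r>0$,
$$\mu(|x|_A^2)-2m^\top As+|m|_J^2-\Phi r+\nu\,r^{1+\alpha/2}\ge0,\tag{A.11}$$
with equality for the law of $O(m,r)$. As the left-hand side is bounded below in $m$, the vector $As$ belongs to the range of $J$. Minimizing over $(m,r)$ gives (4.2). Whenever equality holds in (A.11), the derivatives in $m$ and $r$ vanish, and this gives (4.3).

By (A.11), the minimum over $\mu$ of $\mu(|x-m|^2_A)+\nu_\psi(\mu)$ is $\Phi\,(1+|m|_G^2)$. This determines $G$, so the solution of (4.1) is unique. Next, $\operatorname{tr}((\Phi G)^{-1}J)=\alpha$ by the definition of $J$. The eigenvalues of $(\Phi G)^{-1}J=(A-J)^{-1}J$ are $\kappa_i/(1-\kappa_i)$, which proves (1.2).

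In particular $\Phi G\le A\le(1+\alpha)\Phi G$. So along a convergent sequence of parameters $(\psi,A)$, the solutions stay in a compact set of positive definite matrices, and the measures $\Lambda$ have bounded mass. Every limit point solves (4.1), and continuity follows from uniqueness. ∎

### A.6 Proof of Proposition 4.1

The lags are bounded. Lemma A.1, applied to a function supported in the inner ball with $f(0)=1$, bounds $\mathbb E[\mathcal N^n]$. So the sequence is admissible.

For a parameter $p=(\psi,A,m,r)$, put
$$\ell_p(x)=r^{-1-\alpha/2}\big(\Phi\,(r+|m|_G^2)-|x-m|_A^2\big).$$
Then (A.11) reads $\mu(\ell_p)\le\nu_\psi(\mu)$, and equality implies (4.3).

Fix $\delta>0$ and a parameter $\bar p$. Take the function $u(\cdot-\bar m)$ of the previous proof, with $R$ slightly increased. Mollify it, and multiply it by a constant slightly larger than $\bar r^{-1-\alpha/2}$. We obtain $h\in C_c^\infty$ such that, for all $p$ in a neighborhood of $\bar p$,
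$$h(0)-h\ge1\ \text{ outside }O(m,r),\qquad-L_\psi h\le\ell_p+\delta\ \text{ on }O(m,r).$$
Countably many such neighborhoods cover the parameter set. Each càdlàg path $(p_t)$ splits into finitely many intervals, on each of which it stays in one of them. Since Lemma A.1 is uniform in time, we get
$$\mathcal N^n\le\int_0^T\big(\ell_{p_t}(D^n_t)+\delta\big)dt+o_{\mathbb P}(1).$$
The integrand is bounded by a finite random variable, so we can pass to the stable limit. Letting $\delta\to0$,
$$\bar{\mathcal N}\le\int_0^T\mu_t(\ell_{p_t})\,dt\le\int_0^T\nu_t\,dt\le\bar{\mathcal N}.$$
All these inequalities are thus equalities, which proves the result. ∎
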